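\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Lattice double bubbles by counting lines]{The double-bubble problem
on the square lattice by counting rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friedrich, G\'orny, and Stefanelli on
double bubbles in the square lattice. The perimeter is replaced by a weighted
count of occupied rows and columns, from which the geometry of minimisers, the
minimal perimeter, and the fluctuation estimates follow by elementary
comparisons. The quantitative statements, originally obtained for interaction
parameters $\beta\le1/2$, are proved for all $\beta\in(0,1)$ and with absolute
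constants.
\end{abstract}

\maketitle

\section{Introduction}

The standard double bubble encloses and separates two given volumes with the
least possible area. This was shown in \cite{Foisy} for the plane, in
\cite{Hutchings} for $\mathbb R^3$, and in \cite{Reichardt} for higher
dimensions. When planar length is measured in the $\ell^1$ norm, the optimal
shapes are rectilinear, see \cite{Morgan,Duncan0}, as well as \cite{Wecht,FGS2}
for a weighted interface.

This note deals with the lattice problem studied by Friedrich, G\'orny, and
Stefanelli \cite{FGS}. For disjoint $X,Y\subset\Z^2$, let $Q(X,Y)$ be the number
of pairs $(x,y)\in X\times Y$ with $|x-y|=1$. Given $\beta\in(0,1)$ and
$N_A,N_B\in\N=\{1,2,\dots\}$, one looks for solutions of
\begin{equation}\label{eq:dbp}
\min\{P(A,B)\colon A,B\subset\Z^2,\ A\cap B=\emptyset,\ \#A=N_A,\ \#B=N_B\},
\end{equation}
where the \emph{lattice perimeter} is
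\[
P(A,B)=Q(A,A^c)+Q(B,B^c)-2\beta\,Q(A,B).
\]
For $\beta=1/2$, the minimum is compared with its continuous counterpart in
\cite{Duncan}.

A subset of $\Z^2$ is \emph{connected} if any two of its points are joined
within it by a path of unit steps. An \emph{isometry} is a distance-preserving
bijection of $\Z^2$. The \emph{interface} $I$ of $(A,B)$ is the set of midpoints
of the unit segments joining $A$ to $B$. We prove the following.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1)$ and let $(A,B)$ solve \eqref{eq:dbp}.
\begin{enumerate}
\item[\rm i] {\rm (Connectedness)} Each of $A$, $B$, and $A\cup B$ is connected
and meets every row and every column in a connected, possibly empty, set.

\item[\rm ii] {\rm (Separation)} If $A$ lies to the left of $B$ in some row
meeting both sets, then
\[
\max\{x\colon(x,z)\in A\}=\min\{x\colon(x,z)\in B\}-1
\]
for every row $\Z\times\{z\}$ meeting both sets. The same holds for columns, and
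with $A$ and $B$ exchanged.

\item[\rm iii] {\rm (Interface)} The set $I$ lies on a piecewise-affine curve
$\iota\colon[0,1]\to\mathbb R^2$ with monotone components. Unless $I$ is a single
point, which requires $\min\{N_A,N_B\}=1$, for each $u\in I$ there is $v\in I$
with $|u-v|\in\{1/\sqrt2,1\}$.
\end{enumerate}
If $N_A=N_B=N$, the following also hold, with an absolute constant $C$.
\begin{enumerate}
\item[\rm iv] {\rm (Minimal perimeter)} We have
\begin{equation}\label{eq:min}
P(A,B)=\min_{h\in\N}\big(4\lceil N/h\rceil+2h(2-\beta)\big).
\end{equation}
Every minimiser $h$ in \eqref{eq:min} satisfies
$|h-\sqrt{2N/(2-\beta)}|\le CN^{1/4}$, and the minimiser is unique if
$\beta\notin\mathbb Q$.

\item[\rm v] {\rm (Explicit solution)} For every minimiser $h$ in
\eqref{eq:min}, a solution of \eqref{eq:dbp} is given by
\begin{align*}
A_h&=\{(x,y)\in\Z^2\colon x\le0,\ 1\le y\le h,\ |x|h+y\le N\},\\
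B_h&=\{(1-x,y)\colon(x,y)\in A_h\}.
\end{align*}

\item[\rm vi] {\rm (Fluctuations)} For every minimiser $h$ in \eqref{eq:min}
there is an isometry $T$ such that
\[
\#(A\triangle T(A_h))+\#(B\triangle T(B_h))\le
\begin{cases}
CN^{1/2}&\text{if }\beta\notin\mathbb Q,\\
CN^{3/4}&\text{if }\beta\in\mathbb Q.
\end{cases}
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{FGS}, where iv--vi are proved for $\beta\le1/2$ and
with constants depending on $\beta$. The pair $(A_h,B_h)$ is the one denoted
there by $(A',B')$: each set consists of $\lfloor N/h\rfloor$ columns of height
$h$, followed by a column holding the remaining points, if any. The proviso in
iii is not stated in \cite{FGS}, but it is needed, as the case $N_A=N_B=1$ shows.

The proof in \cite{FGS} sorts configurations into five classes, regularises each
class separately, and obtains vi by retracing these regularisations. We need no
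classification. In Section~\ref{sec:notation} we bound $P$ from below by a
weighted count of occupied rows and columns, and in Section~\ref{sec:geometry} we
show that solutions of \eqref{eq:dbp} minimise this count. One exchange of points
between two rows then leads to i--iii. In Section~\ref{sec:perimeter} we compare
a solution with two explicit competitors. This proves iv and v, and at the same
time fixes the sides of the bounding rectangles of $A$ and $B$ up to one unit
(Proposition~\ref{prop:key}). Part vi follows in Section~\ref{sec:law}.

The argument is self-contained, but several of its ingredients have precedents.
Bounding the perimeter of one set by its projections is classical, as are
compression arguments on the grid, see \cite{Harary,Bollobas}.
Lemma~\ref{lem:lines} is the lattice form of the two-phase slicing bound of
\cite[Section 4.1]{FGS2}, and the same expression appears as the surface energy
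of each class in \cite[Section 6]{FGS}. Comparison with two mirror copies of one
phase is used in \cite[Section 8]{FGS}. Lemma~\ref{lem:halving} is an arithmetic
version of the removal of a step from the interface in \cite[Section 7]{FGS},
and our estimate on $h$ in iv follows the computation given there. What we add is
the reduction to the line count for arbitrary configurations, its use in
Section~\ref{sec:geometry}, and Proposition~\ref{prop:key}.

\section{Notation and a lower bound}\label{sec:notation}

A \emph{configuration} is a pair $(A,B)$ of disjoint, finite, nonempty subsets of
$\Z^2$. It is \emph{optimal} if it solves \eqref{eq:dbp}. A \emph{line} is a row
or a column of $\Z^2$. For a finite set $X$, let $h_X$ and $w_X$ be the numbers
of rows and of columns meeting $X$, and put
\[
s_X=h_X+w_X,\qquad M_X=\max\{h_X,w_X\}.
\]
We write $K_X$ for the smallest lattice rectangle with axis-parallel sides
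containing $X$.

A line is \emph{mixed} if it meets both $A$ and $B$. Let $p$ and $q$ be the
numbers of mixed rows and mixed columns, and set
\[
t=p+q,\qquad H=h_{A\cup B},\qquad W=w_{A\cup B}.
\]
Since $H+W=s_A+s_B-t$, the \emph{line count}
\begin{equation}\label{eq:Phi}
\Phi(A,B):=(1-\beta)(s_A+s_B)+\beta s_{A\cup B}
\end{equation}
can also be written as
\begin{equation}\label{eq:Phi2}
\Phi(A,B)=s_A+s_B-\beta t=H+W+(1-\beta)t.
\end{equation}
We call $(A,B)$ \emph{convex} if each of $A$, $B$, and $A\cup B$ meets every line
in an interval, that is, in a possibly empty set of consecutive sites.

\begin{lemma}\label{lem:lines}
We have $P(A,B)\ge2\Phi(A,B)$, with equality if and only if $(A,B)$ is convex.
\end{lemma}

\begin{proof}
Put $\operatorname{per}X=Q(X,X^c)$. From
$\operatorname{per}(A\cup B)=\operatorname{per}A+\operatorname{per}B-2Q(A,B)$ we
get
\[
P(A,B)=(1-\beta)(\operatorname{per}A+\operatorname{per}B)
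+\beta\operatorname{per}(A\cup B).
\]
Each line meeting a finite set $X$ contributes at least $2$ to
$\operatorname{per}X$, and exactly $2$ if and only if it meets $X$ in an
interval.
\end{proof}

\section{Connectedness, separation, and interface}\label{sec:geometry}

In this section $N_A$ and $N_B$ are arbitrary.

\subsection{Reduction to the line count}

The advantage of $\Phi$ over $P$ is that it does not depend on the order of the
rows or of the columns.

\begin{proposition}\label{prop:reduction}
An optimal configuration is convex and minimises $\Phi$ among all configurations
with the same cardinalities.
\end{proposition}

\begin{proof}
We show that for every configuration $(A,B)$ there is a convex one
$(\hat A,\hat B)$ with the same cardinalities and
$\Phi(\hat A,\hat B)\le\Phi(A,B)$. By Lemma~\ref{lem:lines} it follows that
$\min P=2\min\Phi$, and then that $P=2\Phi=2\min\Phi$ at every optimal
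configuration. This gives both assertions.

Permute the rows so that the occupied ones are consecutive, with those meeting
only $A$ first, the mixed ones next, and those meeting only $B$ last. Do the same
with the columns. Now $K_A$ and $K_B$ meet the same lines as $A$ and $B$,
respectively. Every line meets $U=K_A\cup K_B$ in an interval, along which the
sets
\[
K_A\setminus K_B,\qquad K_A\cap K_B,\qquad K_B\setminus K_A
\]
occur in this order (some may be absent). Number the points of $U$ from $1$ to
$\#U$ by listing these three sets one after the other, each in lexicographic
order. The numbers increase along every line. Hence any set of consecutively
numbered points meets every line in an interval.

Let $n=\max\{N_A,\#(K_A\setminus K_B)\}$. Then $n\le\#K_A$ and $n+N_B\le\#U$. Let
$\hat A$ consist of the points numbered $n-N_A+1,\dots,n$ and $\hat B$ of those
numbered $n+1,\dots,n+N_B$. This configuration is convex. Since
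$\hat A\subset K_A$ and $\hat B\subset K_B$, formula \eqref{eq:Phi} gives
$\Phi(\hat A,\hat B)\le\Phi(A,B)$.
\end{proof}

\begin{lemma}\label{lem:tworows}
Let $(A,B)$ be optimal. If the rows at heights $y$ and $y'$ both meet $A$, there
is $x\in\Z$ with $(x,y),(x,y')\in A$. The same holds for $B$, and for columns in
place of rows.
\end{lemma}

\begin{proof}
Suppose there is no such $x$. Name the two rows so that row $y'$ meets $B$ if row
$y$ does. For each $(x,y')\in A$, exchange the contents of the sites $(x,y')$ and
$(x,y)$; the latter is empty or belongs to $B$. Every column keeps its numbers of
points of $A$ and of $B$. None of $A$, $B$, and $A\cup B$ gains a row, and $A$
loses row $y'$. Thus $\Phi$ drops by at least $1-\beta$, contradicting
Proposition~\ref{prop:reduction}. The other cases are symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.i--iii}

Let $(A,B)$ be optimal, hence convex. Each mixed line then contains exactly one
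point of $I$, so that $\#I=t$.

\smallskip
\noindent\emph{Connectedness.} Two points of $A$ are joined in $A$ by moving
along the row of the first, then along the column given by
Lemma~\ref{lem:tworows}, and then along the row of the second. So $A$ is
connected, and likewise $B$.

Next, move $A$ and $B$ by separate isometries so that they occupy $M_A$ and $M_B$
consecutive rows starting at the same height, and have no column in common. This
preserves $s_A$ and $s_B$ and produces $\min\{M_A,M_B\}$ mixed lines. By
\eqref{eq:Phi2} and the minimality of $\Phi$, the original configuration
satisfies
\begin{equation}\label{eq:contact}
\#I=t\ge\min\{M_A,M_B\}\ge1.
\end{equation}
Hence $A\cup B$ is connected, and i is proved. Moreover, $\#I\ge2$ whenever
$N_A,N_B\ge2$.

\smallskip
\noindent\emph{Separation.} In a mixed row, $A$ and $B$ form two adjacent
intervals. Given two mixed rows, Lemma~\ref{lem:tworows} provides a column
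crossing both in points of $A$ and another crossing both in points of $B$. The
order of these two columns determines the order of $A$ and $B$ in both rows. The
argument for columns is the same, and ii follows.

\smallskip
\noindent\emph{Interface.} By ii, after reflections we may assume that $A$ is to
the left of $B$ in all mixed rows and below $B$ in all mixed columns. We claim
that
\begin{equation}\label{eq:order}
\text{there are no $a\in A$ and $b\in B$ with $b\le a$ componentwise.}
\end{equation}
Suppose that $b\le a$. The set $A$ avoids the two half-lines going from $b$ to
the right and upwards. Being connected and containing $a$, it lies in the open
quadrant $b+(0,\infty)^2$. Thus $b\le a'$ for every $a'\in A$, and the symmetric
argument gives $B\subset a'-(0,\infty)^2$ for every $a'\in A$. Then no line is
mixed, contrary to \eqref{eq:contact}.

For $u\in I$, rounding componentwise gives $\lfloor u\rfloor\in A$ and
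$\lceil u\rceil\in B$. If $u,v\in I$ satisfied $u_1<v_1$ and $u_2<v_2$, we would
have $\lceil u\rceil\le\lfloor v\rfloor$, since all coordinates lie in
$\frac12\Z$. This is excluded by \eqref{eq:order}. Hence $I$ can be listed with
first coordinates nondecreasing and second coordinates nonincreasing. We take for
$\iota$ the polygonal curve through the points of this list.

Let $u,v$ be consecutive in the list, and suppose that $u_1<z<v_1$ for some
$z\in\Z$. The column $\{z\}\times\Z$ meets $A$, since $A$ is connected and
contains $\lfloor u\rfloor$ and $\lfloor v\rfloor$. Similarly, it meets $B$. It
therefore contains a point of $I$, which would come between $u$ and $v$ in the
list. So there is no such $z$, and likewise no integer lies strictly between
$u_2$ and $v_2$. Consequently, $u$ and $v$ are midpoints of two sides of one unit
lattice square, and $|u-v|\in\{1/\sqrt2,1\}$. This proves iii. \qed

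\section{Minimal perimeter and explicit solution}\label{sec:perimeter}

From now on $N_A=N_B=N$.

\subsection{Two rectangles}

A pair $(h,l)\in\N^2$ is \emph{admissible} if $hl\ge N$. Set
\[
f(h,l)=2l+(2-\beta)h=2(h+l)-\beta h,
\]
and let $m$ be the minimum of $f$ over admissible pairs. We call an admissible
pair \emph{minimal} if $f(h,l)=m$. The right-hand side of \eqref{eq:min} equals
$2m$, and the minimal pairs are exactly the pairs $(h,\lceil N/h\rceil)$ with $h$
a minimiser in \eqref{eq:min}. Comparing a minimal pair with $(l,h)$, $(h-1,l)$,
and $(h,l-1)$ gives
\begin{equation}\label{eq:pair}
l\le h,\qquad (h-1)l<N,\qquad h(l-1)<N.
\end{equation}
In particular $h\le N$, so each of $A_h$ and $B_h$ occupies $h$ rows and $l$
columns. The configuration $(A_h,B_h)$ is convex, with $p=h$ and $q=0$. By
Lemma~\ref{lem:lines},
\begin{equation}\label{eq:upper}
P(A_h,B_h)=2f(h,l)=2m.
\end{equation}

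The next lemma bounds $m$ in terms of a single rectangle with room for all $2N$
points.

\begin{lemma}\label{lem:halving}
If $k,L\in\N$ and $kL\ge2N$, then
\[
m\le\mu:=k+L+(1-\beta)(k+1).
\]
If $m=\mu$, then $(k+1,(L-1)/2)$ is a minimal pair.
\end{lemma}

\begin{proof}
If $L=2j$, then $(k,j)$ is admissible and $f(k,j)=\mu-(1-\beta)$. Let $L=2j+1$,
so that $N\le kj+k/2$. If $k\ge2j+2$, then $N\le(k-1)(j+1)$ and
$f(k-1,j+1)=\mu-2(1-\beta)$. If $k\le2j+1$, then
$N\le kj+\lfloor k/2\rfloor\le(k+1)j$ and $f(k+1,j)=\mu$. Only the last case is
compatible with $m=\mu$.
\end{proof}

\subsection{The size of an optimal configuration}

We come to the main step.

\begin{proposition}\label{prop:key}
For every optimal configuration $(A,B)$ there is a minimal pair $(h,l)$ such that
\[
t=h,\qquad s_A=s_B=h+l,\qquad M_A,M_B\in\{h-1,h\}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lines} and \eqref{eq:upper} we have $\Phi(A,B)\le m$. The
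statement is unaffected by exchanging $A$ with $B$, or rows with columns, so we
may assume that $s_B\le s_A$ and $w_A\le h_A$.

\smallskip
\noindent\textbf{Step 1: Doubling $B$.} Since $h_Bw_B\ge N$, the pair
$(M_B,s_B-M_B)$ is admissible. By \eqref{eq:Phi2},
\begin{equation}\label{eq:double}
s_A+s_B-\beta t\le m\le f(M_B,s_B-M_B)=2s_B-\beta M_B,
\end{equation}
and therefore
\begin{equation}\label{eq:first}
0\le s_A-s_B\le\beta(t-M_B).
\end{equation}

\smallskip
\noindent\textbf{Step 2: Halving $A\cup B$.} Let
$k=\min\{W,\max\{w_A,M_B\}\}$. A mixed row contains at most $W$ points of
$A\cup B$, and any other row at most $\max\{w_A,w_B\}\le k$. Moreover, either
$k=W$ or $p\le h_B\le k<W$. In both cases,
\[
2N\le Hk+p(W-k)\le k(H+W-k).
\]
Lemma~\ref{lem:halving} with $L=H+W-k$, together with \eqref{eq:Phi2}, gives
\begin{equation}\label{eq:halve}
H+W+(1-\beta)t\le m\le H+W+(1-\beta)(k+1),
\end{equation}
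and therefore
\begin{equation}\label{eq:second}
t\le k+1\le\max\{w_A,M_B\}+1.
\end{equation}

\smallskip
\noindent\textbf{Step 3: Conclusion.} Suppose that $w_A>M_B$. Then $s_A-s_B$ is
positive, and by \eqref{eq:second}
\[
s_A-s_B\ge2(w_A-M_B)\ge w_A+1-M_B\ge t-M_B.
\]
As $\beta<1$, this contradicts \eqref{eq:first}. Hence $w_A\le M_B$, and
\eqref{eq:second} reads $t\le k+1\le M_B+1$. Now \eqref{eq:first} gives
$0\le s_A-s_B\le\beta<1$ and $t\ge M_B$, so that
\[
s_A=s_B\qquad\text{and}\qquad t\in\{M_B,M_B+1\}.
\]

If $t=M_B$, equality holds throughout \eqref{eq:double}, and $(t,s_B-t)$ is a
minimal pair. If $t=M_B+1$, then $t=k+1$ and equality holds throughout
\eqref{eq:halve}. By Lemma~\ref{lem:halving} the pair $(t,s_B-t)$ is again
minimal, because $L-1=H+W-t=2(s_B-t)$. We take $(h,l)=(t,s_B-t)$. Finally, since
$s_A=s_B$, the argument applies with $A$ and $B$ exchanged and gives
$M_A\in\{h-1,h\}$ as well.
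\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.iv--v}

For optimal $(A,B)$, Proposition~\ref{prop:key} and \eqref{eq:Phi2} give
$\Phi(A,B)=2(h+l)-\beta h=m$, whence $P(A,B)\ge2m$. Together with
\eqref{eq:upper}, this proves \eqref{eq:min} and v.

If $(h,l)$ and $(h',l')$ are minimal pairs, then $(2-\beta)(h-h')=2(l'-l)$. For
irrational $\beta$ this forces $h=h'$.

To locate $h$, put $\bar h=\sqrt{2N/(2-\beta)}$ and
\[
g(x)=\frac{2N}{x}+(2-\beta)x=g(\bar h)+(2-\beta)\frac{(x-\bar h)^2}{x},
\qquad x>0.
\]
A minimal pair $(h,l)$ satisfies
\[
g(h)\le m\le f\big(\lceil\bar h\rceil,\lceil N/\bar h\rceil\big)\le g(\bar h)+4,
\]
so $|h-\bar h|\le2\sqrt h$. In particular,
$(\sqrt h-1)^2\le\bar h+1\le3\sqrt N$, and we obtain
\begin{equation}\label{eq:range}
h\le9N^{1/2},\qquad|h-\bar h|\le6N^{1/4}.
\end{equation}
This completes the proof of iv. \qed

\section{The $N^{1/2}$-law and the $N^{3/4}$-law}\label{sec:law}

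We first compare an optimal configuration with the explicit solution that has the
same interface length. Here the rationality of $\beta$ plays no role.

\begin{proposition}\label{prop:close}
Let $(A,B)$ be optimal and let $(h,l)$ be as in Proposition~\ref{prop:key}. There
is an isometry $T$ such that
\[
\#(A\triangle T(A_h))+\#(B\triangle T(B_h))\le28h.
\]
\end{proposition}

\begin{proof}
If $l\le3$, the left-hand side is at most $4N\le4hl\le12h$ for any $T$. Let
$l\ge4$. Since $A$ and $B$ are connected, $K_A$ and $K_B$ meet the same lines as
$A$ and $B$. By Proposition~\ref{prop:key}, each of these rectangles has $hl$ or
$(h-1)(l+1)$ points. Both numbers are smaller than $N+h$ by \eqref{eq:pair}.
Thus,
\begin{equation}\label{eq:holes}
\#(K_A\setminus A)<h,\qquad\#(K_B\setminus B)<h,
\end{equation}
and
\[
pq=\#(K_A\cap K_B)\le\#K_A+\#K_B-2N<2h.
\]
After a rotation we may assume that $q\le p$. As $p+q=h$, we have $p\ge h/2$, and
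so
\[
q\le3,\qquad p\ge h-3.
\]
Moreover, $h_A,h_B\le h$ and $s_A=s_B=h+l$ imply $w_A,w_B\ge l\ge4$.

The columns of $A$ and those of $B$ thus form two intervals, neither of which
contains the other. Their union is an interval, because $A\cup B$ is connected.
After a reflection and a translation, $A$ occupies the columns $q-w_A+1,\dots,q$,
the set $B$ occupies the columns $1,\dots,w_B$, and the mixed rows are
$1,\dots,p$. With all intervals taken in $\Z$, we then have
\begin{align*}
K_A&\supset[4-l,0]\times[1,h-3], & A_h&\subset[1-l,0]\times[1,h],\\
K_B&\supset[1,l]\times[1,h-3], & B_h&\subset[1,l]\times[1,h].
\end{align*}
By \eqref{eq:holes} and $l\le h$,
\[
\#(A_h\setminus A)\le\#(A_h\setminus K_A)+\#(K_A\setminus A)\le3h+3l+h\le7h.
\]
Since $\#A=\#A_h$, this gives $\#(A\triangle A_h)\le14h$. The same bound holds
for $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.vi]
If $\beta$ is irrational, the minimiser in \eqref{eq:min} is unique, and the
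claim follows from Proposition~\ref{prop:close} and \eqref{eq:range}.

If $\beta$ is rational, it remains to compare the explicit solutions given by two
minimal pairs $(h,l)$ and $(h',l')$ with $h<h'$. By definition, every point
$(x,y)\in A_{h'}$ with $y\le h$ belongs to $A_h$. Hence, by $l'\le h'$ and
\eqref{eq:range},
\[
\#(A_h\triangle A_{h'})=2\,\#(A_{h'}\setminus A_h)\le2(h'-h)\,l'\le216N^{3/4}.
\]
The same holds for $B_h$ and $B_{h'}$. Proposition~\ref{prop:close} and the
triangle inequality for symmetric differences conclude the proof.
\end{proof}

\end{document}
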